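\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\vr}{\mathsf r}
\newcommand{\U}{\mathsf U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Gerchberg--Saxton algorithm and optimal transport]{The Gerchberg--Saxton algorithm, optimal transport and a fourth order parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove quantitative convergence guarantees for the Gerchberg--Saxton algorithm with two deterministic Fourier or Fresnel intensities. The amplitudes are smooth, positive and periodic, and the initial phase is given by optimal transport. On fine grids the iteration then follows a fourth order parabolic equation, built from the linearized Monge--Amp\`ere operator. For the discrete Fourier transform with $N$ points per direction, the error falls below any fixed power of $1/N$ after $O(N^2\log N)$ steps, and this count is sharp. For the oversampled Fresnel transform and most wavelengths the iterates converge to an exact solution, at a geometric rate with polynomial bounds. We also show that the accuracy required of the initial phase cannot be relaxed by any power of $N$ without losing stability.
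\end{abstract}

\maketitle

\section{Introduction}

Finding a wave from its modulus in two planes is a basic task in electron microscopy, wave-front sensing, holography and laser beam shaping. Since 1972 the standard tool has been the algorithm of Gerchberg and Saxton \cite{gs,mi,fi}, which alternately resets the modulus in each plane. Its steps are cheap and its error never increases, but it often stalls far from a solution. Explaining when it succeeds is a long-standing problem \cite{bcl,no}. More precisely, one would like checkable conditions on the data, and a computable starting point, for which the algorithm solves the problem in a controlled number of steps. The guarantees known to us either require random measurements or apply only in an unspecified neighborhood of a solution that is assumed to exist.

This paper gives such a guarantee for smooth positive periodic amplitudes at short wavelength. The starting point is the optimal transport phase, whose effectiveness was observed numerically in \cite{sw,to}. We identify the large-scale limit of the iteration, determine the order of the number of steps, and locate the threshold at which stability is lost.

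\subsection{Background and setup}

\subsubsection{The Gerchberg--Saxton iteration}
Let $\T^n=\R^n/\Z^n$ and, for an even integer $N$, let $\Lambda=(N^{-1}\Z/\Z)^n$. On $\mathbb C^\Lambda$ we use the norm $\|\psi\|^2=N^{-n}\sum_\Lambda|\psi|^2$. The restriction of a function $f$ to $\Lambda$ is written $[f]$. Given a unitary matrix $\U$ and positive vectors $\va,\vb$ of equal norm, the problem is to solve
\begin{equation}\label{eq:problem}
|\psi|=\va,\qquad|\U\psi|=\vb .
\end{equation}
Let $P_\va\psi=\va\psi/|\psi|$, a nearest point of the torus $\{|\psi|=\va\}$. (Any phase may be chosen at a zero entry.) The iteration and its error are
\[
\psi_{m+1}=\cS\psi_m,\qquad\cS=P_\va\U^{-1}P_\vb\U,\qquad e(\psi)=\big\||\U\psi|-\vb\big\|.
\]
If $|\psi|=\va$ and $w=\U^{-1}P_\vb\U\psi$, the nearest point property gives the classical error reduction inequality \cite{gs,fi}
\begin{equation}\label{eq:mono}
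e(\cS\psi)\le\|\cS\psi-w\|=\big\||w|-\va\big\|\le\|w-\psi\|=e(\psi).
\end{equation}

\subsubsection{The Fourier and Fresnel transforms}\label{sss:fourier}
Let $U^t=e^{i\hbar t\Delta/2}$ on $\T^n$ and $U=U^1$. In optics the small parameter $\hbar$ is proportional to the wavelength times the distance between the planes. From now on $\U$ is the \emph{discrete Fresnel transform}
\[
\U[e^{2\pi i\xi\cdot x}]=e^{-2\pi^2i\hbar|\xi|^2}[e^{2\pi i\xi\cdot x}],\qquad\xi\in Q:=\Z^n\cap(-N/2,N/2]^n .
\]
We fix an integer $p\ge2$ and always assume that $(2\pi\hbar)^{-1}\le N\le\hbar^{-p}$.

The case $2\pi\hbar N=1$ is the original problem of Gerchberg and Saxton. To see this, let $\mathcal F\psi(y)=N^{-n/2}\sum_{x\in\Lambda}\psi(x)e^{-2\pi iNx\cdot y}$ be the discrete Fourier transform and put $\mathsf c(x)=e^{i\pi N|x|^2}$ on $\Lambda$. Completing the square and using the Gauss sum $\sum_{j\bmod N}e^{i\pi j^2/N}=e^{i\pi/4}\sqrt N$ gives
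\begin{equation}\label{eq:gauss}
\mathcal F(\mathsf c\psi)=e^{i\pi n/4}\,\bar{\mathsf c}\,\U\psi .
\end{equation}
Thus multiplication by $\mathsf c$ conjugates the iteration for $\U$ to the iteration for $\mathcal F$.

\subsubsection{The data and the optimal transport phase}
Let $a,b\in C^\infty(\T^n)$ be positive, with $\int a^2=\int b^2=1$. By the regularity theory of optimal transport on the torus \cite{ce}, there is $u\in C^\infty(\T^n)$, unique up to a constant, such that
\[
I+\nabla^2u>0,\qquad b(T(x))^2\det(I+\nabla^2u(x))=a(x)^2,\qquad T(x):=x+\nabla u(x).
\]
Finding $u$ is a convex problem, and its cost is not included in the operation counts below. Up to a constant factor, the linearized Monge--Amp\`ere operator is
\[
Lg=-\frac1{2a^2}\dv\big(a^2(I+\nabla^2u)^{-1}\nabla g\big).
\]
It is elliptic, non-negative and self-adjoint on $L^2(a^2dx)$, and its kernel consists of the constants. Let $\lambda_1$ be its first positive eigenvalue.

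We allow the target to depend on $\hbar$. Let $b_\hbar$ be smooth and positive, with $\int b_\hbar^2=1$ and an asymptotic expansion $b_\hbar\sim b+\hbar^2b_2+\hbar^3b_3+\cdots$ in $C^\infty$. The discrete data are $\va=[a]$ and a positive vector $\vb=[b_\hbar]+O(\hbar^\infty)$ with $\|\vb\|=\|\va\|$. This covers both standard uses of the algorithm.
\begin{itemize}
\item \emph{Beam shaping.} Here $a$ and $b_\hbar=b$ are prescribed and $\vb$ is a multiple of $[b]$. No solution of \eqref{eq:problem} is assumed to exist.
\item \emph{Phase retrieval.} Here $\vb=|\U\psi_*|$ for an unknown signal $\psi_*=[ae^{iu/\hbar}]$, where $u$ is any smooth function with $I+\nabla^2u>0$.
\end{itemize}
The iteration is started at
\begin{equation}\label{eq:init}
\psi_0=\big[a\,e^{i(u+\hbar^2h_0)/\hbar}\big],
\end{equation}
where the real function $h_0$ may depend on $\hbar$ but stays bounded in $C^\infty$. So the potential is needed only up to $O(\hbar^2)$. In phase retrieval, the optimal transport potential between the measured intensities has this accuracy (Remark \ref{rem:retrieval}).

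\subsection{Main results}
Let $r$ be the smooth function determined by the data through \eqref{eq:r} below. It is the leading diffraction error of the optimal transport phase. Let $h(\tau)$ solve
\begin{equation}\label{eq:flow}
\partial_\tau h=-L(Lh+r),\qquad h(0)=h_0 .
\end{equation}

\begin{thm}\label{thm:main}
(Large-scale limit). For small $\hbar$ the iterates starting at \eqref{eq:init} have the following properties, with constants independent of $\hbar$, $N$ and $m$.
\begin{enumerate}
\item For $m\le\hbar^{-3}$ there are $c_m\in\R$ and smooth real functions $h^{(m)}$ such that
\[
\psi_m=e^{ic_m}\big[a\,e^{i(u+\hbar^2h^{(m)})/\hbar}\big]+O(\hbar^\infty),\qquad h^{(m)}=h(\hbar^2m)+O(\hbar)\ \text{ in }C^\infty .
\]
\item For all $m\ge0$,
\[
e(\psi_m)=\hbar^2\big\|e^{-\hbar^2mL^2}(Lh_0+r)\big\|_{L^2(a^2dx)}+O(\hbar^3).
\]
\item Fix an integer $M\ge2$ and put $m_0=\lceil2M\lambda_1^{-2}\hbar^{-2}\log(1/\hbar)\rceil$. Then $e(\psi_m)\le\hbar^M$ for all $m\ge m_0$. In phase retrieval, moreover, $\min_{c\in\R}\|\psi_{m_0}-e^{ic}\psi_*\|\le\hbar^M$.
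\item For $m\le\hbar^{-3}$ the derivative of $\cS^m$ at $\psi_0$ has norm at most $C$. If $\psi_0$ and each step are perturbed by at most $\epsilon\le\hbar^7N^{-n/2}$, then $\psi_m$ changes by at most $C(m+1)\epsilon$.
\end{enumerate}
\end{thm}

By \eqref{eq:gauss} and the fast Fourier transform this yields the following.

\begin{cor}\label{cor:dft}
(The Fourier transform). For beam shaping with the transform $\mathcal F$, start the algorithm at $a(x)e^{2\pi iN(|x|^2/2+u(x))}$. For each fixed $M$ and all large even $N$, the error is at most $N^{-M}$ after $O(N^2\log N)$ steps, that is, after $O(N^{n+2}\log^2N)$ arithmetic operations.
\end{cor}

The order $N^2\log N$ is optimal whenever $M\ge3$ and $r\not\equiv0$ (Section \ref{ss:count}). For the Fresnel transform $\hbar$ can vary while the grid is fixed. This allows us to remove the remaining error altogether.

\begin{thm}\label{thm:exact}
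(Convergence to an exact solution). There is a constant $C_0$, depending only on $u$, with the following property. For every integer $q\ge2$ there are $\gamma>0$ and a set $E\subset(0,1)$, with Lebesgue measure $|E\cap(0,\delta)|=O(\delta^q)$, such that for all small $\hbar\notin E$ and all even $N\in[C_0\hbar^{-1},\hbar^{-p}]$ the iterates starting at \eqref{eq:init} converge to a solution $\psi_\infty$ of \eqref{eq:problem}, and
\[
\|\psi_m-\psi_\infty\|\le\exp(-\hbar^\gamma m)\qquad(m\ge\hbar^{-3}).
\]
In phase retrieval, $\psi_\infty=e^{ic}\psi_*$ for some $c\in\R$.
\end{thm}

The accuracy $O(\hbar^2)$ in \eqref{eq:init} is what optimal transport provides. The exponent cannot be lowered in part (4) of Theorem \ref{thm:main}, even if polynomial losses are allowed.

\begin{thm}\label{thm:unstable}
(Sharpness of the stability threshold). In every dimension there are a positive $a\in C^\infty(\T^n)$ and a real $\Theta\in C^\infty(\T^n)$ with the following property. Take $\vb=\va$, so that $u=0$, and let $2\pi\hbar N=1$. Fix $\varepsilon\in(0,1/2]$ and $M\ge1$. Then, for all large $N$ divisible by $8$, there is $m\le\hbar^{-2}$ such that the derivative of $\cS^m$ at $[ae^{i(u+\hbar^{2-\varepsilon}\Theta)/\hbar}]$ has norm at least $N^M$.
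\end{thm}

\subsection{Relation to previous results}

\subsubsection{Convergence of alternating projections}
Noll and Rondepierre \cite{nr} proved that the iterates converge to a solution, at some algebraic rate, once they come sufficiently close to one. Noll \cite{no} extended this theory to the infeasible case. Neither the neighborhood nor the rate is quantified in terms of the grid. Geometric local convergence follows from transversality \cite{lm}, but \cite{no} stresses how hard that hypothesis is to verify for actual phase retrieval problems. Proposition \ref{prop:trans} verifies it, with a polynomial bound. For random measurements much more is known; see \cite{wa} for Gaussian vectors and \cite{cfl} for random masks. To our knowledge, the theorems above are the first to give a computable starting point and polynomial iteration bounds for two unmasked Fourier or Fresnel intensities.

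\subsubsection{Optimal transport in optics}
The geometric optics limit of the two-plane problem was identified with optimal transport by Rubinstein and Wolansky \cite{rw}. Starting the iteration from the optimal transport phase was proposed by Swan, Torchylo, Van de Graaff, Rudolph and Hogan \cite{sw}; see also \cite{to}. They found numerically that the iterates then stay free of phase vortices where the intensity is appreciable. Part (1) of Theorem \ref{thm:main} proves this in our setting. An earlier proposal starts from the transport of intensity equation \cite{gu}.

\subsubsection{The methods}
We combine a consistency estimate, obtained from an asymptotic expansion, with a stability estimate. Berman \cite[Section 4]{be} used this scheme to derive a parabolic Monge--Amp\`ere equation from the Sinkhorn iteration, where the kernel is positive and stability follows from order preservation. The map $\cS$ has no such property. When $a=b=1$ its linearization at $\psi=1$ is the multiplier $\cos^2(2\pi^2\hbar|\xi|^2)$, which returns to $1$ at the high frequencies of the Talbot effect \cite{bk}. These undamped modes are the main obstacle in all three theorems. To exclude them in Theorem \ref{thm:exact} we use monotone motion of eigenvalues, as in Wegner's estimate \cite{we}. Here the monotonicity comes from an operator version of the Kantorovich duality inequality, namely \eqref{eq:virial}.

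\subsection{Organization}
Section \ref{s:prelim} recalls the WKB method and Section \ref{s:static} solves \eqref{eq:problem} to any order in $\hbar$. Theorems \ref{thm:main}, \ref{thm:exact} and \ref{thm:unstable} are proved in Sections \ref{s:dyn}, \ref{s:exact} and \ref{s:unstable}. Section \ref{s:outlook} lists what remains open. A sampling lemma is proved in the appendix.

\section{General setup and preliminaries}\label{s:prelim}

Constants may depend on the data and on fixed parameters such as $p,q,M,J,s$, but not on $\hbar$, $N$ or $m$. All statements are for $\hbar$ small enough in terms of these fixed quantities. For a function, $f=O(\epsilon)$ means that each $C^s$-norm is $O(\epsilon)$, unless a norm is specified. For vectors and matrices it refers to $\|\cdot\|$ and the operator norm. We have
\[
\|\psi\|_\infty\le N^{n/2}\|\psi\|,
\]
so $O(\hbar^\infty)$ means the same in both norms. If $f=O(1)$, its mean over $\Lambda$ is $\int f+O(\hbar^\infty)$. We put
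\[
f^\circ=f-\int fa^2,\qquad\|f\|_s=\|(1+L)^{s/2}f\|_{L^2(a^2dx)} .
\]
Here $s>n/2$ is an even integer, so that the Sobolev space $H^s$ is an algebra.

\subsection{Recap of the WKB method}
For $t\in[0,1]$ the matrix $I+t\nabla^2u$ is positive and $T_t=\mathrm{id}+t\nabla u$ is a diffeomorphism. Define $u_t$ and $a_t$ by
\[
u_t\circ T_t=u+\tfrac t2|\nabla u|^2,\qquad a_t\circ T_t=a\det(I+t\nabla^2u)^{-1/2}.
\]
Then $a_1=b$ and $(\nabla u_t)\circ T_t=\nabla u$. By the method of characteristics,
\begin{equation}\label{eq:hj}
\partial_tu_t+\tfrac12|\nabla u_t|^2=0,\qquad\partial_ta_t+\nabla u_t\cdot\nabla a_t+\tfrac12a_t\Delta u_t=0 .
\end{equation}
Set
\[
L_tg=-\frac1{2a^2}\dv\big(a^2(I+t\nabla^2u)^{-2}\nabla g\big),\qquad v_t=-\frac{\Delta a_t}{2a_t}\circ T_t,\qquad v=\int_0^1v_t\,dt .
\]
Since $\int_0^1(1+t\lambda)^{-2}dt=(1+\lambda)^{-1}$ for $\lambda>-1$, we have $\int_0^1L_t\,dt=L$.

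\begin{lem}\label{lem:wkb}
Define $W_t$ and $W=W_1$ by
\[
U^t\big(ae^{iu/\hbar}g\big)=a_te^{iu_t/\hbar}\,(W_tg)\circ T_t^{-1}.
\]
Then $W_t$ is unitary on $L^2(a^2dx)$, and $W_t^{\pm1}$ are bounded on $H^s$ uniformly in $t$ and $\hbar$. The operators $W^{\pm1}$ have asymptotic expansions
\[
W^{\pm1}\sim I\mp i\hbar(L+v)+\cdots
\]
in powers of $\hbar$, with differential operators as coefficients. The remainder after the terms of degree less than $j$ is $O(\hbar^j)$ from $H^{s+2j}$ to $H^s$.
\end{lem}

\begin{proof}
Unitarity holds because $T_t$ pushes $a^2dx$ to $a_t^2dx$. By \eqref{eq:hj}, the function $a_te^{iu_t/\hbar}f_t$ solves $\partial_t\Psi=\frac{i\hbar}2\Delta\Psi$ exactly when
\[
\partial_tf_t+\nabla u_t\cdot\nabla f_t=\frac{i\hbar}2\Big(a_t^{-2}\dv(a_t^2\nabla f_t)+\frac{\Delta a_t}{a_t}f_t\Big).
\]
For $g_t=f_t\circ T_t$ this reads $\partial_tg_t=-i\hbar(L_t+v_t)g_t$.

Differentiate $\|(1+L_t)^{s/2}g_t\|^2_{L^2(a^2dx)}$ in $t$. As $L_t+v_t$ is symmetric, only the operators $\partial_t(1+L_t)^{s/2}$ and $\hbar[(1+L_t)^{s/2},v_t]$ contribute. Both have order at most $s$, so ellipticity and Gronwall's inequality give the Sobolev bounds in both time directions. The expansions follow by iterating Duhamel's formula.
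\end{proof}

Put $B=(b_\hbar/b)\circ T=1+O(\hbar^2)$. Duhamel's formula gives
\[
W1=1-i\hbar v-\hbar^2\iint_{0<t'<t<1}(L_t+v_t)v_{t'}\,dt'dt+O(\hbar^3).
\]
Since $\iint v_tv_{t'}=v^2/2$, it follows that
\begin{equation}\label{eq:r}
\frac{|W1|}B=1+\hbar^2r+O(\hbar^3),\qquad r:=-\iint_{0<t'<t<1}L_tv_{t'}\,dt'dt-\frac{b_2}b\circ T .
\end{equation}

\subsection{Discretization}

\begin{lem}\label{lem:sample}
Let $f=\chi e^{iu_t/\hbar}$ with $\chi=O(1)$ and $t\in[0,1]$. Then
\[
\sum_{|\xi|_\infty\ge(4\pi\hbar)^{-1}}|\hat f(\xi)|=O(\hbar^\infty).
\]
Consequently $\U^{\pm1}[f]=[U^{\pm1}f]+O(\hbar^\infty)$.
\end{lem}

The proof is in the appendix.

\begin{rem}\label{rem:retrieval}
In phase retrieval, define $b=a_1$ and $b_\hbar=|U(ae^{iu/\hbar})|$, so that $B=|W1|$. The two lemmas show that these data satisfy our assumptions. The optimal transport potential between $a^2$ and $b_\hbar^2$ is $u+O(\hbar^2)$. Indeed, consider the equation
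\[
\log\det(I+\nabla^2u')+2\log b_\hbar(x+\nabla u')-2\log a=c
\]
for $(u',c)$, with $u'$ taken modulo constants. At $(u,0)$ the residual is $O(\hbar^2)$. The linearization is a small perturbation of $(\dot u,\dot c)\mapsto-2L\dot u-\dot c$, which is invertible between H\"older spaces. So the inverse function theorem applies, and equality of masses forces $c=0$. The same holds if $a$ and $b_\hbar$ are replaced by the normalized real trigonometric interpolants of $\va$ and $\vb$, which differ from them by $O(\hbar^\infty)$.
\end{rem}

\section{The static problem}\label{s:static}

For real functions $\alpha,\beta=O(1)$ put
\[
\varphi_0=\frac u\hbar+\hbar\alpha,\qquad\varphi_1=\frac{u_1}\hbar+\hbar\,\beta\circ T^{-1},\qquad\cW g=B^{-1}e^{-i\hbar\beta}W(e^{i\hbar\alpha}g).
\]
Lemma \ref{lem:wkb} then says that
\begin{equation}\label{eq:conj}
U(ae^{i\varphi_0}g)=b_\hbar e^{i\varphi_1}\,(\cW g)\circ T^{-1}.
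\end{equation}

\begin{lem}\label{lem:expand}
Suppose that $\cW1=1+O(\hbar^2)$. Then
\begin{equation}\label{eq:Wexp}
\cW^{\pm1}=I\mp i\hbar L+O(\hbar^2)\quad\text{from }H^{s+4}\text{ to }H^s .
\end{equation}
If $\theta$ is real and $t=\|\theta\|_{s+4}\le1$, then
\begin{equation}\label{eq:Wphase}
e^{-i\theta}\cW e^{i\theta}=\cW1+\hbar L\theta+O(\hbar^2t+\hbar t^2)\quad\text{in }H^s .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:wkb}, $\cW^{\pm1}=I\mp i\hbar(L+v+\beta-\alpha)+O(\hbar^2)$. The hypothesis forces $v+\beta-\alpha=O(\hbar)$, which gives \eqref{eq:Wexp}. Applying \eqref{eq:Wexp} to $e^{i\theta}-1=i\theta+O(t^2)$ yields
\[
\cW e^{i\theta}=e^{i\theta}+(\cW1-1)+\hbar L\theta+O(\hbar^2t+\hbar t^2).
\]
Now multiply by $e^{-i\theta}=1+O(t)$.
\end{proof}

\begin{prop}\label{prop:static}
For every $J\ge4$ there are polynomials $\alpha,\beta$ in $\hbar$, with smooth real coefficients, such that
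\[
\cW1=1+O(\hbar^J),\qquad L\alpha_0=-r,\quad\text{where }\alpha_0=\alpha|_{\hbar=0}.
\]
In phase retrieval one can take $\alpha=0$.
\end{prop}

\begin{proof}
Given a polynomial $\alpha$, first define $\beta$ by $\hbar\beta=\arg W(e^{i\hbar\alpha})$. Then $\cW1>0$, and both $\beta$ and $\cW1$ have asymptotic expansions in $\hbar$. Suppose that $\cW1=1+\hbar^jr_j+O(\hbar^{j+1})$ with $j\ge2$. By \eqref{eq:r} this holds for $\alpha=0$, with $j=2$ and $r_2=r$.

Unitarity of $W$ gives $\int(\cW1)^2B^2a^2=1=\int B^2a^2$, so $\int r_ja^2=0$. Hence there is a smooth real $\chi$ with $L\chi=-r_j$. Formula \eqref{eq:Wphase} with $\theta=\hbar^{j-1}\chi$ shows that $|\cW e^{i\theta}|=1+O(\hbar^{j+1})$. So replacing $\alpha$ by $\alpha+\hbar^{j-2}\chi$ raises $j$ by one. When $j$ reaches $J$, replace $\beta$ by its expansion up to degree $J$.

In phase retrieval $B=|W1|$, so no corrections are needed.
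\end{proof}

From now on $J\ge4$ is fixed and $\alpha,\beta$ are as in the proposition, with $\alpha=0$ in phase retrieval.

\section{Convergence of the iteration towards the parabolic equation}\label{s:dyn}

\subsection{Consistency}
By \eqref{eq:conj}, one step of the algorithm on $\T^n$, with amplitudes $a$ and $b_\hbar$, sends $ae^{i(\varphi_0+\theta)}$ to $ae^{i(\varphi_0+\Phi(\theta))}$, where
\[
z=\cW e^{i\theta}=|z|e^{i\vartheta},\qquad w=\cW^{-1}e^{i\vartheta}=|w|e^{i\Phi(\theta)} .
\]
The arguments $\vartheta$ and $\Phi(\theta)$ are chosen close to $\theta$.

\begin{lem}\label{lem:cons}
Let $\theta$ be real with $t=\|\theta^\circ\|_{s+8}\le1$, and put $\delta=\hbar^2t+\hbar t^2+\hbar^J$. Then, in $H^s$,
\begin{gather*}
\vartheta=\theta+O(\delta),\qquad|z|=1+\hbar L\theta+O(\delta),\qquad|w|=1-\hbar L\theta+O(\delta),\\
\Phi(\theta)=\theta-\hbar^2L^2\theta+O(\hbar\delta).
\end{gather*}
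\end{lem}

\begin{proof}
The construction commutes with adding constants, so assume $\theta=\theta^\circ$. Put $\sigma=1-|z|$. By \eqref{eq:Wphase} we have $\vartheta=\theta+O(\delta)$ and $\sigma=-\hbar L\theta+O(\delta)$ in $H^{s+4}$. In particular $\|\sigma\|_{s+4}\le C(\hbar t+\hbar^J)$.

Since $e^{i\vartheta}=z+\sigma e^{i\vartheta}$, we get $w=e^{i\theta}+\cW^{-1}(\sigma e^{i\vartheta})$. Hence, by \eqref{eq:Wexp},
\begin{align*}
e^{-i\theta}w&=1+\sigma e^{i(\vartheta-\theta)}+i\hbar e^{-i\theta}L(\sigma e^{i\vartheta})+O(\hbar^2\|\sigma\|_{s+4})\\
&=1+\sigma+i\hbar L\sigma+O\big((\delta+\hbar t+\hbar^2)\|\sigma\|_{s+4}\big)
\end{align*}
in $H^s$. The last error is $O(\hbar\delta)$, and so is $\hbar\|\sigma\|_{s+4}^2$. Therefore $|w|=1+\sigma+O(\hbar\delta)$ and $\Phi(\theta)-\theta=\hbar L\sigma+O(\hbar\delta)$. Inserting the formula for $\sigma$ finishes the proof.
\end{proof}

\subsection{A smooth approximate orbit}
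The error term in Lemma \ref{lem:cons} loses derivatives. We compensate with a spectral cut-off, which turns out to change each step by only $O(\hbar^\infty)$. Let $\kappa=\lambda_1^2/2$.

\begin{prop}\label{prop:orbit}
Let $\hbar\le\mu\le\hbar^{1/2}$ and let $\theta^{\rm in}=O(\mu)$ be real. There are smooth real functions $\theta_m$ such that, uniformly in $m\ge0$,
\[
\theta_0=\theta^{\rm in}+O(\hbar^\infty),\qquad\theta_{m+1}=\Phi(\theta_m)+O(\hbar^\infty),\qquad\theta_m^\circ=O\big(\mu e^{-\kappa\hbar^2m}+\hbar^{J-1}\big).
\]
\end{prop}

\begin{proof}
Let $\Pi$ be the spectral projection of $L$ for the interval $[0,\hbar^{-1/20}]$. Define $\theta_0=\Pi\theta^{\rm in}$ and $\theta_{m+1}=\Pi\Phi(\theta_m)$. Fix $s$ and write $y_m=\|\theta_m^\circ\|_s$, so that $\|\theta_m^\circ\|_{s+8}\le16\hbar^{-1/5}y_m$.

As long as $y_m\le y_0+\hbar=O(\hbar^{1/2})$, Lemma \ref{lem:cons} applies and gives
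\[
y_{m+1}\le(1-\hbar^2\lambda_1^2)y_m+C\big(\hbar^{3-1/5}y_m+\hbar^{2-2/5}y_m^2+\hbar^{J+1}\big)\le(1-\kappa\hbar^2)y_m+C\hbar^{J+1}.
\]
By induction $y_m\le e^{-\kappa\hbar^2m}y_0+C\kappa^{-1}\hbar^{J-1}$ for all $m$. Since $s$ is arbitrary, this is the last assertion.

In particular $\Phi(\theta_m)^\circ=O(1)$. The other two assertions now follow from the bound $\|(I-\Pi)f\|_s\le\hbar^{j/20}\|f^\circ\|_{s+2j}$, which holds for every $j$.
\end{proof}

Let $z_m,w_m,\vartheta_m$ be the functions associated with $\theta_m$, and put $\tilde\psi_m=[ae^{i(\varphi_0+\theta_m)}]$. By \eqref{eq:conj} and Lemma \ref{lem:sample}, the following hold up to errors $O(\hbar^\infty)$:
\begin{equation}\label{eq:pseudo}
\U\tilde\psi_m=[b_\hbar e^{i\varphi_1}z_m\circ T^{-1}],\qquad\U^{-1}P_\vb\U\tilde\psi_m=[ae^{i\varphi_0}w_m],\qquad\cS\tilde\psi_m=\tilde\psi_{m+1}.
\end{equation}

\subsection{Stability}

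\begin{lem}\label{lem:stab}
On the ball of radius $\hbar^3N^{-n/2}$ around $\tilde\psi_m$, the map $\cS$ is smooth and has Lipschitz constant at most $e^{\eta_m}$, where $\eta_m=C(\hbar\mu e^{-\kappa\hbar^2m}+\hbar^3)$.
\end{lem}

\begin{proof}
For non-zero complex numbers,
\[
|\zeta-\zeta'|^2=(|\zeta|-|\zeta'|)^2+|\zeta||\zeta'|\,\Big|\frac\zeta{|\zeta|}-\frac{\zeta'}{|\zeta'|}\Big|^2 .
\]
So $P_\vb$ has Lipschitz constant $e^\eta$ on the set of vectors of modulus at least $e^{-\eta}\vb$, and likewise for $P_\va$.

By Lemma \ref{lem:cons} and Proposition \ref{prop:orbit}, both $|z_m|$ and $|w_m|$ equal $1+O(\hbar\mu e^{-\kappa\hbar^2m}+\hbar^J)$. For $\psi$ in the ball we have $\|\U\psi-\U\tilde\psi_m\|_\infty\le\hbar^3$. Hence \eqref{eq:pseudo} gives $|\U\psi|\ge e^{-\eta_m/2}\vb$, if $C$ is large. It follows that $\U^{-1}P_\vb\U$ has Lipschitz constant $e^{\eta_m/2}\le2$ on the ball. The same argument then gives $|\U^{-1}P_\vb\U\psi|\ge e^{-\eta_m/2}\va$.
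\end{proof}

For $m\le\hbar^{-3}$ the product of these constants satisfies
\begin{equation}\label{eq:Gamma}
\Gamma_m:=\exp\sum_{l<m}\eta_l\le C\exp\big(C\min\{\mu/\hbar,\,m\hbar\mu\}\big).
\end{equation}
Let $\psi_m$ be the true orbit of $[ae^{i(\varphi_0+\theta^{\rm in})}]$. While it stays in the balls of the lemma, induction and \eqref{eq:pseudo} give $\|\psi_m-\tilde\psi_m\|\le(m+1)\Gamma_mO(\hbar^\infty)$. If $\Gamma_m$ is polynomially bounded, this estimate in turn keeps the orbit in the balls. Thus
\begin{equation}\label{eq:shadow}
\psi_m=\tilde\psi_m+O(\hbar^\infty)\quad\text{if }m\le\hbar^{-3}\text{ and }\Gamma_m\text{ is at most a fixed power of }1/\hbar .
\end{equation}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
Take $\mu=\hbar$ and $\theta^{\rm in}=\hbar(h_0-\alpha)$. Then $\Gamma_m\le C$, so \eqref{eq:shadow} holds for all $m\le\hbar^{-3}$. Part (4) follows from Lemma \ref{lem:stab} by the chain rule and the same induction, since $C(m+1)\epsilon=O(\hbar^4N^{-n/2})$.

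For part (3) take $J=M+2$. Then $\theta_{m_0}^\circ=O(\hbar^{M+1})$. So for some $c\in\R$,
\begin{equation}\label{eq:close}
\big\|\psi_{m_0}-e^{ic}[ae^{i\varphi_0}]\big\|=O(\hbar^{M+1}),\qquad e(\psi_{m_0})=O(\hbar^{M+1}).
\end{equation}
Together with \eqref{eq:mono} this proves (3), because $[ae^{i\varphi_0}]=\psi_*$ in phase retrieval.

Next, $\theta_m^\circ=O(\hbar)$ for all $m$, so Lemma \ref{lem:cons} gives $\theta_{m+1}^\circ=e^{-\hbar^2L^2}\theta_m^\circ+O(\hbar^4)$. On functions of mean zero, $e^{-\hbar^2L^2}$ contracts each norm $\|\cdot\|_s$ by the factor $e^{-\hbar^2\lambda_1^2}$. Summing a geometric series yields
\[
\theta_m^\circ=\hbar\,e^{-\hbar^2mL^2}(h_0-\alpha_0)^\circ+O(\hbar^2).
\]
Since $L\alpha_0=-r$, the solution of \eqref{eq:flow} is $h(\tau)=\alpha_0+e^{-\tau L^2}(h_0-\alpha_0)$. This proves (1).

Finally, for $m\le\hbar^{-3}$, formulas \eqref{eq:pseudo} and \eqref{eq:shadow} and Lemma \ref{lem:cons} give
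\[
e(\psi_m)=\big\|B(|z_m|-1)\big\|_{L^2(a^2dx)}+O(\hbar^\infty)=\hbar\|L\theta_m\|_{L^2(a^2dx)}+O(\hbar^3).
\]
This is (2) in that range. For larger $m$ both sides of (2) are $O(\hbar^3)$, by (3). \qed

\subsection{Sharpness of the number of steps}\label{ss:count}
Let $h_0=0$ and $r\not\equiv0$. Projecting onto an eigenspace of $L$ shows that $\|e^{-\tau L^2}r\|_{L^2(a^2dx)}\ge ce^{-C\tau}$. By part (2), the inequality $e(\psi_m)=O(\hbar^3)$ then forces $m\ge c'\hbar^{-2}\log(1/\hbar)$.

For example, if $b_\hbar=a$ then $r=\frac14L(\Delta a/a)$. This vanishes only if $\Delta a/a$ is constant, and since $\int\Delta a=0$, only if $a$ is constant.

\section{Transversality and convergence to an exact solution}\label{s:exact}

\subsection{Transversality for most wavelengths}
Consider the unitary matrices
\[
V=e^{-i\varphi_1}\U e^{i\varphi_0},\qquad R=I+(i-1)\frac{\langle\cdot,\va\rangle}{\|\va\|^2}\va,\qquad Y=VR,\qquad Z=Y^TY,
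\]
where functions act by multiplication. Real and imaginary parts of matrices are taken entrywise. The matrix $-\im V$ is essentially the derivative of the output modulus with respect to the input phase. The factor $R$ removes the trivial kernel that comes from constant phases. Since $Y^T\bar Y=I$,
\begin{equation}\label{eq:Z}
Z-I=2i\,Y^T\im Y .
\end{equation}
So the smallest singular value of $\im Y$ is half the distance from $1$ to the spectrum of $Z$.

For fixed $N$ these matrices are real-analytic in $\hbar>0$. Let $G=iV^{-1}\partial_\hbar V$, which is Hermitian, and define $C_0\ge1$ by $C_0^2=1+64(\|u\|_\infty+\|u_1\|_\infty)$.

\begin{lem}\label{lem:positive}
Let $N\ge C_0/\hbar$ and let $f$ be a unit eigenvector of $Z$ whose eigenvalue is within $\hbar^2$ of $1$. Then $\langle GRf,Rf\rangle\ge1$.
\end{lem}

\begin{proof}
Put $f'=Rf$.

\emph{Step 1: $\langle f',[\chi]\rangle=O(\hbar)$ whenever $\chi=O(1)$.}

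Let $\chi=O(1)$ be real with $\chi=\chi^\circ$. Then $R$ fixes $[a\chi]$ and $[aL\chi]$ up to $O(\hbar^\infty)$. By \eqref{eq:conj}, \eqref{eq:Wexp} and Lemma \ref{lem:sample},
\[
(\im Y)[a\chi]=-\hbar\big[b_\hbar\,(L\chi)\circ T^{-1}\big]+O(\hbar^2)=-\hbar\bar Y[aL\chi]+O(\hbar^2).
\]
Also $Y\va=i\vb+O(\hbar)$, so $(\im Y)\va=i\bar Y\va+O(\hbar)$. Thus \eqref{eq:Z} gives
\[
(Z-I)[a\chi]=-2i\hbar[aL\chi]+O(\hbar^2),\qquad(Z-I)\va=-2\va+O(\hbar).
\]
Pair these with $f$ and use $\|(Z^*-I)f\|\le\hbar^2$. We get $\langle f,[aL\chi]\rangle=O(\hbar)$ and $\langle f,\va\rangle=O(\hbar)$. In particular $f'=f+O(\hbar)$. The claim follows because $L$ is invertible on smooth functions of mean zero.

\emph{Step 2: A positivity identity.}

Let $\Psi$ be the trigonometric polynomial with frequencies in $Q$ such that $[\Psi]=e^{i\varphi_0}f'$. Put $\Psi_t=U^t\Psi$ and $F_t=e^{-iu_t/\hbar}\Psi_t$. These have norm $1$ in $L^2(dx)$, whose norm we denote by $\|\cdot\|_{L^2}$. We have
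\[
G=-\tfrac12e^{-i\varphi_0}\Delta e^{i\varphi_0}-\partial_\hbar\varphi_0+V^{-1}(\partial_\hbar\varphi_1)V,
\]
where $\Delta$ acts as a Fourier multiplier on $Q$. Moreover $\partial_\hbar\varphi_j=-\hbar^{-2}u_j+O(1)$ for $j=0,1$. Hence
\begin{equation}\label{eq:G}
\langle Gf',f'\rangle=\tfrac12\|\nabla\Psi\|_{L^2}^2+\hbar^{-2}N^{-n}\sum_\Lambda\big(u|\Psi|^2-u_1|\Psi_1|^2\big)+O(1).
\end{equation}
On the other hand, \eqref{eq:hj} and $\partial_t|\Psi_t|^2=-\hbar\dv\im(\bar\Psi_t\nabla\Psi_t)$ give
\[
\frac d{dt}\int u_t|\Psi_t|^2=\int\Big(\hbar\nabla u_t\cdot\im(\bar\Psi_t\nabla\Psi_t)-\tfrac12|\nabla u_t|^2|\Psi_t|^2\Big)=\frac{\hbar^2}2\big(\|\nabla\Psi\|_{L^2}^2-\|\nabla F_t\|_{L^2}^2\big).
\]
Integrating in $t$,
\begin{equation}\label{eq:virial}
\tfrac12\|\nabla\Psi\|_{L^2}^2+\hbar^{-2}\int\big(u|\Psi|^2-u_1|\Psi_1|^2\big)=\tfrac12\int_0^1\|\nabla F_t\|_{L^2}^2\,dt .
\end{equation}

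\emph{Step 3: Comparison of the sum with the integral.}

Let $\Psi_t^{\rm hi}$ be the part of $\Psi_t$ with frequencies $|\xi|_\infty>N/4$. Its $L^2$-norm $d$ does not depend on $t$. The Fourier coefficients of $|\Psi_t|^2-|\Psi_t^{\rm hi}|^2$ are bounded by $2$ and supported in $|\xi|_\infty\le3N/4$. So, after multiplication by $u$ or $u_1$, its mean over $\Lambda$ and its integral differ by $O(N^{-\infty})$. By Parseval's identity on $\Lambda$ and on $\T^n$, the normalized sum in \eqref{eq:G} therefore differs from the corresponding integral by at most
\[
2(\|u\|_\infty+\|u_1\|_\infty)d^2+O(\hbar^\infty).
\]
By Lemma \ref{lem:sample}, the frequencies of $e^{iu_t/\hbar}$ lie in $|\xi|_\infty\le N/8$, up to a uniform error $O(\hbar^\infty)$. Up to the same error, only the frequencies $|\xi|_\infty>N/8$ of $F_t$ contribute to $\Psi_t^{\rm hi}$. Hence $d\le2N^{-1}\|\nabla F_t\|_{L^2}+O(\hbar^\infty)$ for every $t$. By the choice of $C_0$, formulas \eqref{eq:G} and \eqref{eq:virial} now yield
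\begin{equation}\label{eq:garding}
\langle Gf',f'\rangle\ge\tfrac14\int_0^1\|\nabla F_t\|_{L^2}^2\,dt-C .
\end{equation}

\emph{Step 4: Conclusion.}

Fix $K$ and let $|\xi|\le K$. By Lemma \ref{lem:wkb}, $U^{-t}(e^{iu_t/\hbar}e^{2\pi i\xi\cdot x})=\chi e^{i\varphi_0}$ with $\chi=O(1)$, uniformly in $t$. Lemma \ref{lem:sample}, Parseval's identity and Step 1 give
\[
\hat F_t(\xi)=\int\Psi\,\overline{\chi e^{i\varphi_0}}=\langle f',[\chi]\rangle+O(\hbar^\infty)=O(\hbar).
\]
So for small $\hbar$ at least half of the mass of $F_t$ lies at frequencies $|\xi|>K$, and $\|\nabla F_t\|_{L^2}^2\ge2\pi^2K^2$. The constant in \eqref{eq:garding} does not depend on $K$, so it suffices to take $K$ large.
\end{proof}

\begin{prop}\label{prop:trans}
Let $\nu=q+p(n+3)$. There is a set $E$ with $|E\cap(0,\delta)|=O(\delta^q)$ such that, for small $\hbar\notin E$ and all even $N\in[C_0\hbar^{-1},\hbar^{-p}]$, every singular value of $\im Y$ is at least $\hbar^\nu/2$.
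\end{prop}

\begin{proof}
Fix a small $\hbar_0$ and an even $N\le\hbar_0^{-p}$. Let $\mathcal I$ be the interval of those $\hbar\in[\hbar_0,2\hbar_0]$ for which $C_0\hbar^{-1}\le N\le\hbar^{-p}$, and put $\eta=(2\hbar_0)^\nu\le\hbar_0^2$.

A real-analytic family of unitary matrices on an interval has real-analytic eigenvalues and eigenprojections \cite[Theorem II.1.10]{ka}. Let $e^{-i\omega(\hbar)}$ be one of the $N^n$ branches for $Z$, with unit eigenvector $f$. Since $Z$ is symmetric and unitary, $\bar f$ is an eigenvector with the same eigenvalue. With $G'=R^{-1}GR$ we have $\partial_\hbar Z=-i(G'^TZ+ZG')$. Therefore
\[
\omega'=\langle GRf,Rf\rangle+\langle GR\bar f,R\bar f\rangle .
\]
Thus $|\omega'|\le CN^2$ on $\mathcal I$. By Lemma \ref{lem:positive}, $\omega'\ge2$ wherever $|e^{-i\omega}-1|\le\eta$.

The last condition confines $\omega$ to windows of length at most $\pi\eta$ around the points of $2\pi\Z$. The branch meets at most $CN^2$ windows. It can only move upwards in them, so it visits each at most once, on an interval of length at most $\pi\eta/2$. Now sum over the branches and over $N$. The set of $\hbar\in[\hbar_0,2\hbar_0]$ for which some admissible $N$ gives an eigenvalue within $\eta$ of $1$ has measure at most $C\hbar_0^{-p(n+3)}\eta=O(\hbar_0^q)$. Let $E$ be the union of these sets over small dyadic $\hbar_0$, and apply \eqref{eq:Z}.
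\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
The exponent $\nu$ does not depend on $J$, so we may take $M=5\nu+pn$ and $J=M+2$. For $\hbar\notin E$ put
\[
\eta=\hbar^\nu,\qquad\rho=\eta^3N^{-n/2},\qquad\mathcal N=\big\{\psi:\ |\psi|=\va,\ \|\psi-[ae^{i\varphi_0}]\|\le\rho\big\}.
\]
Note that $V\va=\vb+O(\hbar^J)$. For $\psi\in\mathcal N$ it follows that $e(\psi)\le2\rho$ and that
\[
V_\psi:=e^{-i\arg\U\psi}\,\U\,e^{i\arg\psi}=V+O(\eta^3).
\]

\emph{Step 1: The error contracts on $\mathcal N$.}

Let $\psi\in\mathcal N$, $\vr=\vb-|\U\psi|$ and $\epsilon=\|\vr\|=e(\psi)$. Since $\|\U\psi\|=\|\vb\|$, we have $\langle\vr,\vb\rangle=\epsilon^2/2$. Hence $\langle V^T\vr,\va\rangle=O((\epsilon+\hbar^J)\epsilon)$, and so
\[
Y^T\vr=RV^T\vr=V_\psi^T\vr+O(\eta^3\epsilon).
\]
Proposition \ref{prop:trans} now gives $\|\im(V_\psi^*\vr)\|\ge\eta\epsilon/4$. By unitarity, $\|\re(V_\psi^*\vr)\|\le(1-\eta^2/32)\epsilon$.

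The vector $w=\U^{-1}P_\vb\U\psi$ equals $e^{i\arg\psi}(\va+V_\psi^*\vr)$. By \eqref{eq:mono},
\[
e(\cS\psi)\le\big\||w|-\va\big\|\le\|\re(V_\psi^*\vr)\|+CN^{n/2}\epsilon^2\le(1-\eta^2/64)\,e(\psi).
\]

\emph{Step 2: Convergence.}

After multiplying the orbit by a constant phase we may take $c=0$ in \eqref{eq:close}. By \eqref{eq:mono}, $\|\cS\psi-\psi\|\le2e(\psi)$. So, as long as the orbit stays in $\mathcal N$, the total distance it travels after time $m_0$ is at most
\[
128\eta^{-2}e(\psi_{m_0})=O(\hbar\rho).
\]
Hence it never leaves $\mathcal N$. It converges to some $\psi_\infty\in\mathcal N$ with $e(\psi_\infty)=0$, and $\|\psi_m-\psi_\infty\|\le(1-\eta^2/64)^{m-m_0}$. This gives the stated rate with $\gamma=2\nu+1$.

\emph{Step 3: Identification of the limit in phase retrieval.}

Here $\psi_*=[ae^{i\varphi_0}]$ solves \eqref{eq:problem}. Write $\psi_\infty=e^{ic}e^{ig}\psi_*$, where $g$ is a real vector with $\va g\perp\va$ and $\|g\|=O(\rho)$. Taylor expansion gives
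\[
0=|\U\psi_\infty|-|\U\psi_*|=-(\im V_{\psi_*})(\va g)+O(N^{n/2}\|g\|^2).
\]
Since $R$ fixes $\va g$, Proposition \ref{prop:trans} implies $\eta\|g\|\le C\eta^3\|g\|$. Thus $g=0$. \qed

\section{Instability beyond the threshold: proof of Theorem \ref{thm:unstable}}\label{s:unstable}

All functions below depend only on $x_1$. We write $g^\dagger(x_1)=g(x_1+\frac12)$.

\emph{Step 1: The example.}

Choose a smooth real $\Theta=\Theta^\dagger$ with $\Theta'=1$ on a short interval around $0$. Choose a smooth $\zeta$ supported in this interval, with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Fix $K>\max|\Theta''|/2$ and define $a$ by $(\log a)'=K(\zeta^\dagger-\zeta)$ and $\int a^2=1$. Since $u=0$,
\[
L\Theta=-\tfrac12\Theta''-(\log a)'\Theta' .
\]
Hence $|L\Theta|\le K$, with $L\Theta=K$ near $0$ and $L\Theta=-K$ near $\frac12$. Put
\[
\mu=\hbar^{1-\varepsilon},\qquad\rho=\hbar\mu,\qquad\ell=\log(1/\hbar),\qquad m_1=\lceil M\ell/(K\rho)\rceil\le\hbar^{-2}.
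\]

\emph{Step 2: The derivative along the orbit.}

Apply Proposition \ref{prop:orbit} to $\theta^{\rm in}=\mu\Theta-\hbar\alpha$. By \eqref{eq:Gamma}, $\Gamma_{m_1}$ is at most a fixed power of $1/\hbar$, so \eqref{eq:shadow} holds for $m\le m_1$. Lemma \ref{lem:cons} gives $\theta_{m+1}-\theta_m=O(\hbar^2\mu)$. Therefore, for $m\le m_1$, the input phase $\phi_m=\varphi_0+\theta_m$ and the output phase $\phi_m'=\varphi_1+\vartheta_m$ satisfy
\begin{equation}\label{eq:phases}
\phi_m=\mu\Theta+O(\hbar\ell),\qquad\phi_m'=\mu\Theta+O(\hbar\ell).
\end{equation}
The same lemma shows that
\[
|z_m|^{-1}=1-\rho L\Theta+O(\hbar^2\ell),\qquad|w_m|^{-1}=1+\rho L\Theta+O(\hbar^2\ell).
\]
Identify a real vector $f$ with the tangent vector $ie^{i\arg\psi}f$ to the torus at $\psi$, and put $V_m=e^{-i\phi_m'}\U e^{i\phi_m}$. Differentiating the two projections shows that the derivative of $\cS$ at $\psi_m$ is
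\[
D_m=|w_m|^{-1}\re\big(e^{i(\phi_m-\phi_{m+1})}V_m^{-1}\big)\,|z_m|^{-1}\re V_m+O(\hbar^\infty).
\]
Consequently
\begin{equation}\label{eq:D}
D_m=(1+\rho L\Theta)(\re V_m)^T(1-\rho L\Theta)\re V_m+O(\hbar^2\ell).
\end{equation}
In particular $\|D_m\|\le A+C\hbar^2\ell$, where $A=(1+K\rho)^2$.

\emph{Step 3: A resonant mode.}

Let $\mathsf s=[e^{i\pi Nx_1}]$, the vector of alternating signs. The multiplier $e^{-i\pi|\xi|^2/N}$ of $U$ is $N$-periodic. Since $8$ divides $N$, adding $N/2$ to $\xi_1$ multiplies it by $(-1)^{\xi_1}$. Hence $\U^{\pm1}(\mathsf s[g])=\mathsf s[(U^{\pm1}g)^\dagger]$ for smooth $g$. If $g=O(1)$, then also $U^{\pm1}g=g+O(\hbar)$. Using \eqref{eq:phases} and $\Theta^\dagger=\Theta$, we find for every real $\chi=O(1)$ that
\[
V_m^{\pm1}(\mathsf s[\chi])=\mathsf s[\chi^\dagger+\hbar\ell\,\chi_\pm]\quad\text{with complex functions }\chi_\pm=O(1).
\]
Take imaginary parts and apply this twice. It gives $(\im V_m)^T(\im V_m)(\mathsf s[\chi])=O(\hbar^2\ell^2)$. By unitarity,
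\[
(\re V_m)^T(\re V_m)(\mathsf s[\chi])=\mathsf s[\chi]+O(\hbar^2\ell^2).
\]
Now fix a smooth real $\chi\not\equiv0$ supported where $\zeta=1$, and let $f=\mathsf s[\chi]$. Then $L\Theta=K$ on the support of $\chi$ and $L\Theta=-K$ on that of $\chi^\dagger$. Since $(\re V_m)f=\mathsf s[\chi^\dagger]+O(\hbar\ell)$ and $\rho\le\hbar$, formula \eqref{eq:D} yields
\[
D_mf=Af+O(\hbar^2\ell^2).
\]

\emph{Step 4: Conclusion.}

We have $m_1\hbar^2\ell^2=O(\hbar^\varepsilon\ell^3)\to0$. Telescoping and using the bound on $\|D_m\|$, we obtain
\[
\|D_{m_1-1}\cdots D_0f-A^{m_1}f\|\le Cm_1\hbar^2\ell^2(A+C\hbar^2\ell)^{m_1}=o(A^{m_1}).
\]
As $\|f\|$ is bounded below and $A^{m_1}\ge\hbar^{-3M/2}$, the theorem follows. \qed

\section{Outlook}\label{s:outlook}

Three questions are not settled here. First, for the Fourier transform $\hbar$ is tied to $N$, so Proposition \ref{prop:trans} does not apply. We have shown that the limiting error is $O(N^{-\infty})$, but not that it is zero. Second, smoothness and strict positivity of the amplitudes are used throughout, so targets with sharp edges or dark regions are not covered. Third, Theorem \ref{thm:unstable} shows that perturbations are amplified, but it does not describe where the perturbed orbits end up. It would be interesting to know whether this resonance causes the stagnation seen in practice with less accurate smooth initial phases.

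\appendix
\section{Proof of Lemma \ref{lem:sample}}

Let $e_j$ be a coordinate vector. The function $y\mapsto u(x+ye_j)+y^2/2$ is strictly convex, and $u$ is periodic. Comparing its values at $y=\pm1$ with its tangent line at $0$ gives $|\partial_ju|<1/2$. Since $(\nabla u_t)\circ T_t=\nabla u$, there is $c>0$ with $|\partial_ju_t|\le1/2-c$ for all $j$ and $t$.

Let $|\xi_j|=|\xi|_\infty\ge(4\pi\hbar)^{-1}$ and write
\[
\hat f(\xi)=\int\chi\,e^{i|\xi_j|\phi}dx,\qquad\phi=\frac{u_t}{\hbar|\xi_j|}-\frac{2\pi\xi\cdot x}{|\xi_j|}.
\]
The periodic function $\partial_j\phi$ is bounded in $C^\infty$, and $|\partial_j\phi|\ge2\pi-4\pi(1/2-c)=4\pi c$. Repeated integration by parts in $x_j$ gives $\hat f(\xi)=O(|\xi|^{-k})$ for every $k$, uniformly in $\hbar$. Summing over $\xi$ proves the first claim.

The remaining frequencies lie in $Q$, because $N/2\ge(4\pi\hbar)^{-1}$. There the multipliers of $U$ and $\U$ agree, which proves the second claim. \qed

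\end{document}
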